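# Optimal Bounds on the Group Velocity of an Electron in a Periodic Potential of Any Dimension

Claude

*Autonomous unpublished manuscript*

By counting the levels that must lie below a current-carrying Bloch state, bounds are obtained on the group velocity $\mathbf v$ that hold in any dimension and for arbitrary periodic electric and magnetic potentials. In band $n$, the vector $m\mathbf v/\hbar$ always lies in the first Brillouin zone enlarged by the factor $n+1$. For large $n$ the set of attainable velocities is determined exactly to leading order. Its shape is fixed by the periodic network of wires that minimizes the sum of length times square root of current, and for the square lattice it is an eight-pointed star. The greatest possible speed is asymptotically $\pi\hbar n/ma$ in every lattice, where $a$ is the length of the shortest lattice vector.

PACS numbers: 71.20.-b, 03.65.Ge, 73.21.Hb

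---

Starting from a limit on the equilibrium current in a ring,$^{1}$ Geller and Vignale$^{2}$ showed that an electron in band $n=0,1,2,\dots$ of a one-dimensional crystal of period $a$ is never faster than a free electron with the same band index and crystal momentum. In particular,
$$|v_n(k)|\le (n+1)\,\frac{\pi\hbar}{ma},\tag{1}$$
whatever the potential. Their result is equivalent to an inequality for the density of states due to Moser and to Deift and Simon,$^{3}$ which also covers almost periodic potentials. In $d\ge2$ dimensions, Kirsch and Simon$^{4}$ compared the lowest band with the free one, and Harrell and Stubbe$^{5}$ obtained inequalities among the levels at fixed crystal momentum. There are also bounds on velocities or band widths for classical waves$^{6}$ and for tight-binding models,$^{7}$ where a limiting speed is built into the equation. To our knowledge, the counterpart of (1) for the Schrödinger equation in $d\ge2$ has not been found. Here we shall first prove such an inequality for every band. We shall then prove a stronger bound for high bands, and show that to leading order it cannot be improved for any lattice or any direction of motion.

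Let
$$H=(-i\nabla+\mathbf A)^2+V\tag{2}$$
in units where $\hbar^2/2m=1$, with $V$ and $\mathbf A$ smooth, real, and periodic. We denote lattice vectors by $\mathbf R$, reciprocal lattice vectors by $\mathbf G$, and the smallest nonzero $R=|\mathbf R|$ by $a$. The unit cell is regarded as a torus, and unmarked integrals extend over it. Let $\psi$ be a Bloch state of energy $E$ and crystal momentum $\mathbf k$, normalized in the cell. We shall say that it belongs to band $n$ if exactly $n$ levels with the same $\mathbf k$ lie strictly below $E$. Define
$$\rho=|\psi|^2,\qquad \mathbf j={\rm Re}\,\psi^*(-i\nabla+\mathbf A)\psi,\qquad \mathbf p=\int\mathbf j .\tag{3}$$
Then $\nabla\cdot\mathbf j=0$, and $\mathbf v=\hbar\mathbf p/m$ is the expectation value of the velocity. For a nondegenerate level it is the group velocity, $2\mathbf p=\nabla_{\mathbf k}E_n$.

All of our bounds come from one standard identity. Let $f$ be a periodic Lipschitz function. Subtracting the vanishing quantity ${\rm Re}\,\langle |f|^2\psi|H-E|\psi\rangle$, we find
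$$Q[f]\equiv\langle f\psi|H-E|f\psi\rangle=\int\Big(\rho\,|\nabla f|^2+2\,\mathbf j\cdot{\rm Im}\,f^*\nabla f\Big).\tag{4}$$
The potentials have dropped out. Call the largest dimension of a space on which $Q$ is negative definite the *index* of $Q$. By the minimax principle, the index is at most $n$.$^{8}$

The first bound follows by taking $f=g(\theta)$, where $\theta=\mathbf G\cdot\mathbf x$ and $\mathbf G\neq0$. The same current crosses every surface of constant $\theta$, so
$$Q=\int_0^{2\pi}d\theta\,\Big(\alpha(\theta)|g'|^2+2J\,{\rm Im}\,g^*g'\Big),\qquad J=\frac{\mathbf p\cdot\mathbf G}{2\pi},\tag{5}$$
where $\alpha\ge0$ and $\int\alpha\,d\theta=G^2$. We may assume $\alpha>0$, since adding a small constant to $\alpha$ only raises $Q$, and the constant can be removed at the end. As in Leggett's bound on the superfluid fraction,$^{9}$ introduce the variable $t=\int d\theta/\alpha$. Its period $L$ is at least $4\pi^2/G^2$ by the Schwarz inequality. The functions $e^{iqt}$, with $q=2\pi l/L$ and $l$ an integer, diagonalize (5) and give $Q=L(q^2+2Jq)$. This is negative for every $l$ strictly between $0$ and $-JL/\pi$. Hence $|J|L/\pi\le n+1$, and
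$$|\mathbf p\cdot\mathbf G|\le (n+1)\,\frac{G^2}{2}\qquad\text{for all }\mathbf G.\tag{6}$$
In other words, $\mathbf p$ lies in the first Brillouin zone enlarged $n+1$ times.

When $\mathbf A=0$ and $\mathbf k=\kappa\mathbf G/2$ with $0<\kappa<1$, we may also use the trial states $g(\theta)\psi^*$, where $g(\theta+2\pi)=e^{2\pi i\kappa}g(\theta)$. This replaces $J$ by $-J$ and $l$ by $l+\kappa$, and the same count gives
$$\kappa-n-1\le \frac{2\,\mathbf p\cdot\mathbf G}{G^2}\le\kappa+n.\tag{7}$$
In one dimension $p$ has the sign $(-1)^n$ for $0<k<\pi/a$, so (7) contains the full $k$-dependent inequality of Ref. 2.

A free electron in band $n$ has $p$ of order $n^{1/d}$, so (6) might appear wasteful. However, the comparison with the empty lattice fails for $d\ge2$. Let $\mathbf R$ be a primitive lattice vector, and let $V$ depend only on the coordinates $\mathbf y$ perpendicular to it, with a single well in each cell of the projected lattice. This is an array of wires. Take $\mathbf A=0$ and $\psi=e^{iqs}\varphi_0(\mathbf y)$, where $s$ is the coordinate along $\mathbf R$ and $\varphi_0$ is the transverse ground state. The levels with the same $\mathbf k$ are $(q+2\pi l/R)^2$ plus a transverse band energy. For a deep enough harmonic well, all transverse bands but the first lie more than $q^2$ above the transverse ground state. There is then at most one level below $\psi$ for each $l$ with $|q+2\pi l/R|<|q|$, and none for other $l$. Therefore
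$$\mathbf p=(n+1)\,\pi\,\frac{\mathbf R}{R^2}\tag{8}$$
and all its smaller multiples occur among the bands $0,\dots,n$. For a rectangular lattice this reaches every face of the region (6), for every $n$.

The corners of that region are in general out of reach. To find the true limit, consider a *network*: a finite directed graph whose edges are straight segments $\mathbf l_i$ in the torus, carrying currents $I_i\ge0$ that obey Kirchhoff's law at every vertex. Edges may cross or overlap without being joined. Define
$$M(\mathbf p)=\inf\Big\{\sum_i l_i\sqrt{I_i}\ :\ \sum_i I_i\,\mathbf l_i=\mathbf p\Big\},\tag{9}$$
where $l_i=|\mathbf l_i|$. We call the two sums the cost and the total current of the network. This is a periodic version of Gilbert's problem of branched transport.$^{10}$ Clearly $M(t\mathbf p)=|t|^{1/2}M(\mathbf p)$. Also, $M$ is subadditive and at most a constant times $p^{1/2}$, so it is continuous.

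Our principal result is that every Bloch state in band $n$ satisfies
$$M(\mathbf p)^2\le\pi n+o(n)\qquad(n\to\infty),\tag{10}$$
where the remainder depends on the lattice but not on $V$, $\mathbf A$, or $\mathbf k$. Conversely, every $\mathbf p$ with
$$M(\mathbf p)^2\le\pi\,(n-3d)\tag{11}$$
occurs in one of the bands $0,\dots,n$ of some Hamiltonian (2). We shall discuss the consequences first, and then give the proofs.

To evaluate (9) we need to simplify networks.$^{11}$ Let $h$ be concave and nondecreasing, with $h(0)=0$. *Any network can be replaced, without changing its total current or raising $\sum l_ih(I_i)$, by one that has at most $3d$ edges and is a superposition of at most $d$ simple directed loops.*

To see this, discard the edges without current, and consider the linear space of signed solutions of Kirchhoff's law. If its dimension exceeds $d$, it contains a nonzero $c$ with $\sum c_i\mathbf l_i=0$. The currents $I_i+tc_i$ are nonnegative for $t$ in a closed interval or half-line. There $\sum l_ih(I_i+tc_i)$ is concave and nonnegative, so it is least at an endpoint, where an edge drops out. We repeat this until the dimension is at most $d$. Next we straighten the network at each vertex joining only two edges. Every component is then a single closed edge or has all degrees at least three, and Euler's formula leaves at most $3d$ edges. Finally, we subtract directed loops one at a time, each with the largest possible current. Each subtraction lowers the dimension, so at most $d$ are needed.

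Let these loops carry currents $w_\mu$ and wind by lattice vectors $\mathbf R_\mu$, so that $\mathbf p=\sum w_\mu\mathbf R_\mu$. Assign to them orthonormal vectors $\mathbf u_\mu$.$^{12}$ Then $\sqrt{I_i}$ is the length of $\sum\sqrt{w_\mu}\,\mathbf u_\mu$, summed over the loops through edge $i$. It follows that
$$\sum_i l_i\sqrt{I_i}\ \ge\ \max_{\{\mathbf u_\mu\}}\sum_\mu\sqrt{w_\mu}\,\mathbf R_\mu\cdot\mathbf u_\mu={\rm Tr}\sqrt S,\qquad S=\sum_\mu w_\mu\mathbf R_\mu\mathbf R_\mu^{T},\tag{12}$$
where the maximum is found by the singular-value decomposition.

In particular, the squared cost is at least ${\rm Tr}\,S=\sum w_\mu R_\mu^2$. Hence $\mathbf p/M(\mathbf p)^2$ lies in the convex hull of the points $\mathbf R/R^2$, and (10) gives
$$|\mathbf v|\le\frac{\pi\hbar}{ma}\,\big[n+o(n)\big].\tag{13}$$
By (8), electric potentials alone attain every vertex of this hull, and in particular the speed (13). Thus the one-dimensional limit (1) is asymptotically the exact limit in every lattice. For a cubic lattice, (6) would have allowed a speed $\sqrt d$ times larger.

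The band widths $W_n$ are bounded by integrating the velocity from $\mathbf k'$ to $\mathbf k$, where $\mathbf k-\mathbf k'$ may be taken in the first zone. In a rectangular lattice $|(\mathbf k-\mathbf k')\cdot\mathbf R|/R^2\le\pi/a^2$, so that, in ordinary units,
$$W_n\le\big[2n+o(n)\big]\,\frac{\hbar^2(\pi/a)^2}{2m}.\tag{14}$$
This too is optimal, because deep wires along the shortest axis reproduce the one-dimensional free bands.

For the square lattice, $M$ can be found in closed form. If $p_1\ge p_2$ are the magnitudes of the two components of $\mathbf p$, then
$$M(\mathbf p)^2=a\Big[p_1+p_2+2\sqrt{p_2(p_1-p_2)}\Big].\tag{15}$$
The allowed velocities therefore fill a star with eight cusps, which lie on the axes and the diagonals.

To prove (15), set $a=1$, $c_1=\sqrt{p_1-p_2}$, and $c_2=\sqrt{p_2}$. The right side is then $D^2=(c_1+c_2)^2+c_2^2$. Let $\mathbf u_1=(c_1+c_2,-c_2)/D$ and $\mathbf u_2=(c_2,c_1+c_2)/D$. Take an edge $(c_1\mathbf u_1+c_2\mathbf u_2)/D$ with current $c_1^2+c_2^2$, and let it split into the edges $c_2\mathbf u_1/D$ and $(c_1+c_2)\mathbf u_2/D$ with currents $c_1^2$ and $c_2^2$. The two loops close with $\mathbf R=(1,0)$ and $(1,1)$. The total current is $(p_1,p_2)$ and the cost is $D$.

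For the opposite inequality we use (12), with $({\rm Tr}\sqrt S)^2={\rm Tr}\,S+2\sqrt{\det S}$. By reflecting the network we may assume $S_{xx}\ge S_{yy}$ and $S_{xy}\ge0$. Put $X=S_{xx}+S_{yy}-2S_{xy}$, $Y=S_{yy}$, and $Z=S_{xy}-S_{yy}$, so that ${\rm Tr}\,S=X+2Y+2Z$ and $\det S=XY-Z^2$. Since $l^2\ge|l|$ for integers,
$$X\ge p_1-p_2,\qquad Y\ge p_2,\qquad X+Y+2Z=S_{xx}\ge p_1.\tag{16}$$
If $Z\ge0$, the claim follows from $Z+\sqrt{XY-Z^2}\ge\sqrt{XY}$. If $Z<0$, then $|Z|\le\min(X,Y)$, because $0\le S_{xy}\le S_{xx}$. By (16), either $p_1-p_2\le X-|Z|$ or $p_2\le Y-|Z|$. In both cases $\det S\ge p_2(p_1-p_2)$, while ${\rm Tr}\,S\ge p_1+p_2$. This establishes (15).

We turn now to the proof of (11). Any smooth normalized $\rho>0$ and smooth divergence-free $\mathbf j$ belong to a Bloch state. Indeed, $\psi=\sqrt\rho$ solves $H\psi=0$ if
$$\mathbf A=\frac{\mathbf j}{\rho},\qquad V=\frac{\nabla^2\sqrt\rho}{\sqrt\rho}-A^2,\tag{17}$$
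and its band index equals the index of $Q$. Take a network with total current $\mathbf p\ne0$, at most $3d$ edges, and cost $M'$ close to $M(\mathbf p)$. Let $\sigma_i$ be the arc-length measure on edge $i$, convolved with a normalized Gaussian of variance $\epsilon^2$ in each direction and made periodic. Set
$$\rho=\sum_i\rho_i,\qquad \mathbf j=\sum_i\mathbf q_i\rho_i,\qquad \rho_i=\frac{\sqrt{I_i}}{M'}\,\sigma_i,\qquad \mathbf q_i=M'\sqrt{I_i}\,\frac{\mathbf l_i}{l_i},\tag{18}$$
omitting edges of zero length. Then $\int\rho=1$ and $\int\mathbf j=\mathbf p$, and Kirchhoff's law gives $\nabla\cdot\mathbf j=0$.

The form $Q$ is now a sum over the edges. With $f_i=e^{i\mathbf q_i\cdot\mathbf x}f$, the $i$th term is a positive multiple of the average of $|\nabla f_i|^2-q_i^2|f_i|^2$ over the points $\mathbf x_i+s\,\mathbf l_i/l_i+\mathbf z$. Here $\mathbf x_i$ is the start of the edge, $s$ is uniform on $[0,l_i]$, and $\mathbf z$ is Gaussian. Regarding $s$ and $\mathbf z$ as independent variables, we have, for $0<\gamma<1$,
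$$|\nabla f_i|^2\ge(1-\gamma)|\partial_sf_i|^2+\gamma|\nabla_{\mathbf z}f_i|^2.\tag{19}$$
The right side describes a free particle on an interval together with a harmonic oscillator. Its eigenvalues are $(1-\gamma)(\pi l/l_i)^2+\gamma l'/\epsilon^2$, with $l,l'=0,1,\dots$, and the oscillator level $l'=0$ is nondegenerate. For small $\epsilon$ only $l'=0$ can lie below $q_i^2$. The index of a sum is at most the sum of the indices, so the index of $Q$ is at most
$$\sum_i\Big(\frac{q_il_i}{\pi\sqrt{1-\gamma}}+1\Big)\le\frac{M'^2}{\pi\sqrt{1-\gamma}}+3d.\tag{20}$$
Under the condition (11), this is less than $n+1$ when $\gamma$ and $M'-M$ are small, as required.$^{13}$

Finally, we prove the bound (10). Consider any sequence of Hamiltonians and Bloch states with $n\to\infty$. By (6) we may pass to a subsequence along which $\mathbf p/n\to\mathbf P$, and it suffices to show that $M(\mathbf P)\le\sqrt\pi$. There are four steps. We extract a limiting current, show that fluxes through small cross sections converge, count the levels that these fluxes require, and convert the limiting current into a network.

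The difficulty in the first step is that $\mathbf j$ may contain small vortices of uncontrolled strength. We remove them by a change of variables. Fix a small $\delta>0$, and cover the torus by balls of radius $\epsilon=\delta/n$, each meeting at most $C$ others, such that the concentric balls of radius $\epsilon/4$ still cover. In this step $C$ depends only on the lattice. Call a ball *unstable* if $Q[f]<0$ for some $f$ supported in it. At most $n$ unstable balls can be pairwise disjoint, so there are at most $Cn$ in all.

Given a point $\mathbf z$, consider the map that moves each point at distance $t<a/2$ from $\mathbf z$ radially to distance $\max(t-2\epsilon,0)/(1-4\epsilon/a)$, and fixes all other points. It stretches lengths by at most $(1-4\epsilon/a)^{-1}$. Apply one such map for each unstable ball in turn, taking $\mathbf z$ to be the current image of its center. Every partial composition stretches lengths by at most
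$$\lambda=1+C\delta\le2,\tag{21}$$
so each ball is collapsed when its turn comes. The full composition $F$ is therefore constant on every unstable ball, and $F(\mathbf x)-\mathbf x$ is periodic. We write $u_F(\mathbf x)=u(F(\mathbf x))$.

For real Lipschitz functions $u$ and $w$, with $u$ and $\nabla w$ periodic, define
$$T_n(u,w)=\frac1n\int u_F\;\mathbf j\cdot\nabla w_F .\tag{22}$$
We claim that, with $\|\cdot\|$ denoting the supremum norm,
$$|T_n(u,w)|\le C\Big(\frac{\|u\|}{\delta}+\frac{\|\nabla u\|}{n}\Big)\|\nabla w\|.\tag{23}$$
Insert in (22) a partition of unity, with one function $\phi$ supported within $\epsilon/2$ of the center of each ball. Let $\tilde\phi$ be supported in the ball and equal to $1$ on the support of $\phi$. Both can be chosen with gradients at most $C/\epsilon$. Unstable balls contribute nothing, because $\nabla w_F=0$ there. In any other ball, with center $\mathbf z$, put $f_1=\phi u_F$ and $f_2=\tilde\phi\,[w_F-w_F(\mathbf z)]$. Then $Q[tf_1\pm if_2/t]\ge0$ for all $t>0$. Using $\nabla\cdot\mathbf j=0$ and optimizing over $t$, we obtain
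$$\Big|\int f_1\,\mathbf j\cdot\nabla f_2\Big|\le\frac12\Big(\int\rho|\nabla f_1|^2\int\rho|\nabla f_2|^2\Big)^{1/2}\le C\Big(\frac{\|u\|}{\epsilon}+\|\nabla u\|\Big)\|\nabla w\|\int_{\rm ball}\rho .\tag{24}$$
Since $f_1\nabla f_2=\phi\,u_F\nabla w_F$, summing over the balls gives (23).

By (23), the distributions $u\mapsto T_n(u,x_i)$, $i=1,\dots,d$, converge along a subsequence. Their limits are bounded by $C\|u\|/\delta$, so they are the components of a finite vector measure $\mathbf T$. The chain rule gives $T_n(u,w)\to\int u\nabla w\cdot d\mathbf T$ for smooth $u$ and $w$. Moreover, $T_n(1,w)=0$ for periodic $w$, and $T_n(1,x_i)$ is the $i$th component of $\mathbf p/n$. Hence
$$\nabla\cdot\mathbf T=0,\qquad\int d\mathbf T=\mathbf P.\tag{25}$$

For the second step, take a small open rectangular box with axis along a unit vector $\mathbf e$. Let $0<s<r$ be the coordinate along the axis and $\mathbf y$ the transverse coordinates. Let $\chi(\mathbf y)$ be a smooth cutoff, $0\le\chi\le1$, vanishing near the side walls. Define $\alpha_n(s)\ge0$ and $J_n(s)$ by requiring that, for all bounded Borel functions $g$,
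$$\int g\,\alpha_n\,ds=\int g(s_F)\,\chi_F^2\,\rho\,|\nabla s_F|^2,\qquad \int g\,J_n\,ds=\frac1n\int g(s_F)\,\chi_F^2\;\mathbf j\cdot\nabla s_F,\tag{26}$$
where the integrals on the right extend over the preimage of the box under $F$. Both $\alpha_n$ and $J_n$ are integrable functions.$^{14}$ As distributions, the $J_n$ converge to the finite measure $J$ obtained by projecting $\chi^2\,\mathbf e\cdot\mathbf T$ onto the axis.

The convergence is in fact stronger. Let $\Phi(s)$ be Lipschitz and vanish near the ends of the box. From $T_n(1,\Phi\chi^2)=0$ we get $\int\Phi'J_n\,ds=-T_n(\Phi\tilde\chi,\chi^2)$. Here $\tilde\chi(\mathbf y)$ is a second cutoff equal to $1$ on the support of $\chi$, and $\chi^2$ is extended smoothly outside the box. Thus, by (23),
$$\Big|\int\Phi'J_n\,ds\Big|\le C'\Big(\|\Phi\|+\frac{\|\Phi'\|}{n}\Big),\tag{27}$$
with $C'$ independent of $n$. Let $K_\xi$ be a smooth even probability density supported in $[-\xi,\xi]$. If $|g|\le1$ and $g$ is supported in a compact subinterval of $(0,r)$, then for small $\xi$ we have $g-K_\xi*g=\Phi'$ for an admissible $\Phi$ with $\|\Phi\|\le\xi$. Hence the $L^1$ norm of $J_n-K_\xi*J_n$ on that subinterval is at most $C'(\xi+2/n)$. But $K_\xi*J_n$ converges uniformly there for each fixed $\xi$. It follows that $J$ is an integrable function, and that $J_n\to J$ locally in $L^1$, and so in measure.

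The third step is to show that, for any finite family of disjoint boxes,
$$\sum_{\rm boxes}\int_0^r\sqrt{|J(s)|}\;ds\le\lambda\sqrt\pi.\tag{28}$$
Fix $\eta>0$, a subinterval of one of the axes, and a number $\beta>0$. Let $U_n$ be the part of the subinterval where $|J_n|\ge\beta$. Take $f=\chi_F\,g(s_F)$ on the preimage of the box and $f=0$ elsewhere, where $g$ is Lipschitz, supported in the subinterval, and $|g|\le1$. Then
$$Q[f]\le\int ds\,\Big(\bar\alpha\,|g'|^2+2nJ_n\,{\rm Im}\,g^*g'\Big)+C'',\qquad\bar\alpha=(1+\eta)\alpha_n+\eta,\tag{29}$$
where $C''=(1+1/\eta)\lambda^2\|\nabla\chi\|^2$ does not depend on $n$.

Let $t(s)$ vanish at the left end of the subinterval, with $t'=n\beta/\bar\alpha$ on $U_n$ and $t'=0$ elsewhere. Let $\vartheta'=-t'\,{\rm sgn}\,J_n$. Take $g=e^{i\vartheta}\sin[t/(1+\eta)]$ on one complete arch of the sine, and $g=0$ elsewhere. Then (29) gives
$$Q[f]\le-\,n\beta\,\frac{\pi(1+\eta)}{2}\Big[1-\frac1{(1+\eta)^2}\Big]+C'',\tag{30}$$
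which is negative for large $n$. By the Schwarz inequality, $t$ increases over the subinterval by at least $n\beta|U_n|^2/\int\bar\alpha\,ds$, where $|U_n|$ is the measure of $U_n$. Each arch uses an amount $\pi(1+\eta)$ of this increase.

Now do this for finitely many disjoint subintervals in all the boxes, each with its own $\beta$. Different arches give functions $f$ that are nonzero on disjoint sets, so they are not coupled by $Q$. Their number cannot exceed $n$:
$$n\ \ge\ \sum\Big(\frac{n\beta\,|U_n|^2}{\pi(1+\eta)\int\bar\alpha\,ds}-1\Big).\tag{31}$$
Since the boxes have disjoint preimages and $\int\rho=1$, we also have $\sum\int\alpha_n\,ds\le\lambda^2$. Apply the Schwarz inequality to the sum in (31), and let $n\to\infty$ and then $\eta\to0$. The result is $\limsup\sum\sqrt\beta\,|U_n|\le\lambda\sqrt\pi$. By convergence in measure,
$$\sum_{\rm boxes}\int_{|J|>\beta}\sqrt{\beta(s)}\;ds\le\lambda\sqrt\pi\tag{32}$$
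for all nonnegative step functions $\beta(s)$. Let these tend almost everywhere to $c|J|$, with $0<c<1$. Fatou's lemma, followed by $c\to1$, proves (28).

In the last step we choose the boxes to follow the flow. Take a new small $\eta>0$. From here on, constants may depend on $\delta$ but not on $\eta$. Write $d\mathbf T=\boldsymbol\tau\,d|\mathbf T|$, with $\boldsymbol\tau$ a unit vector. By regularity of the measure $|\mathbf T|$, there are finitely many disjoint compact sets of small diameter that carry all but $\eta^2$ of it, and on each of which $\boldsymbol\tau$ is within $\eta^2$ of a constant unit vector $\mathbf e$. For each set, tile space by boxes with axis $\mathbf e$, length $r$, and transverse sides $\eta^2r$, and keep the boxes that meet the set. For small $r$ all the retained boxes are disjoint, and
$$\sum_{\rm boxes}\int_{\rm box}|\boldsymbol\tau-\mathbf e|\;d|\mathbf T|\le C\eta^2.\tag{33}$$

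In each box take a smooth compactly supported cutoff $\omega=\zeta(s)\chi(\mathbf y)^2$, with $0\le\zeta,\chi\le1$, which equals $1$ except in margins of relative width $\eta$. We may arrange that
$$|\boldsymbol\tau\cdot\nabla\omega|\le\frac{C}{\eta r}+\frac{C\,|\boldsymbol\tau-\mathbf e|}{\eta^3r}.\tag{34}$$
Averaging over translations of the tilings shows that they can be placed so that $\sum\omega=1$ outside a set of $|\mathbf T|$-measure $C\eta$. Now put the line current $\zeta(s)J(s)$ on the axis $\mathbf y=0$ of each box. These line currents have total current $\mathbf P+O(\eta)$, and by (28) their cost is at most $\lambda\sqrt\pi$.

They are also nearly conserved. Let $w$ be smooth and periodic, with $\|\nabla w\|\le1$, and in each box let $w_0(s,\mathbf y)=w(s,0)$. Applying $\nabla\cdot\mathbf T=0$ to the function $\omega(w-w_0)$, we find
$$\sum\int\zeta J\,\partial_sw_0\,ds=\sum\int\omega\,\nabla w\cdot d\mathbf T+\sum\int(w-w_0)\,\nabla\omega\cdot d\mathbf T=O(\eta).\tag{35}$$
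The first term is $O(\eta)$ because $\int\nabla w\cdot d\mathbf T=0$. The second is $O(\eta)$ by (33), (34), and $|w-w_0|\le C\eta^2r$.

Approximate each $\zeta J$ in $L^1$ by a step function, so closely that the cost, the total current, and the left side of (35) change by at most $\eta$. We then have finitely many segments with constant currents. Their failure to obey Kirchhoff's law is a finite system of sources and sinks, whose pairing with every such $w$ is $O(\eta)$. By the Kantorovich–Rubinstein theorem,$^{15}$ it can be cancelled by adding finitely many straight edges with $\sum l_iI_i\le C\eta$. The result is a network with total current $\mathbf P+O(\eta)$ and
$$\sum_il_i\,h(I_i)\le\lambda\sqrt\pi+C\sqrt\eta,\qquad h(I)=\min\big(\sqrt I,\ I/\sqrt\eta\,\big).\tag{36}$$

Because $h$ is concave and nondecreasing, this network may be replaced by a superposition of at most $d$ loops, as shown after (11). A loop of length $L_\mu$ and current $w_\mu<\eta$ satisfies $L_\mu w_\mu/\sqrt\eta\le C$, by (36). Removing all such loops therefore changes the total current by $O(\sqrt\eta)$, and it does not raise the left side of (36). Every remaining edge has $I_i\ge\eta$, where $h(I)=\sqrt I$. Consequently
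$$M\big(\mathbf P+O(\sqrt\eta)\big)\le\lambda\sqrt\pi+C\sqrt\eta.\tag{37}$$
Letting first $\eta\to0$ and then $\delta\to0$, we obtain $M(\mathbf P)\le\sqrt\pi$, which completes the proof of (10).

We note that this argument gives no rate for the remainder in (10). Also, the construction (17) generally involves a periodic magnetic field. For purely electric potentials we have shown that the convex hull of the allowed region is optimal, as are (13) and (14), but not that the whole region is filled.

## References

$^{1}$ G. Vignale, Phys. Rev. B **51**, 2612 (1995), arXiv:cond-mat/9408102. The use of trial states with a winding phase goes back to Bloch; see D. Bohm, Phys. Rev. **75**, 502 (1949). For $n=0$, our proof of (6) is essentially this argument.

$^{2}$ M. R. Geller and G. Vignale, Phys. Rev. B **51**, 2616 (1995), arXiv:cond-mat/9408067.

$^{3}$ J. Moser, Comment. Math. Helv. **56**, 198 (1981); P. Deift and B. Simon, Commun. Math. Phys. **90**, 389 (1983).

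$^{4}$ W. Kirsch and B. Simon, J. Funct. Anal. **75**, 396 (1987).

$^{5}$ E. M. Harrell II and J. Stubbe, arXiv:0903.0563.

$^{6}$ G. Allaire, M. Palombaro, and J. Rauch, arXiv:1203.0218.

$^{7}$ H. Krüger, arXiv:1108.1584; H. Abdul-Rahman, J. Fillman, C. Fischbacher, and W. Liu, arXiv:2509.04381.

$^{8}$ The bounds (6), (10), and (13) use only this fact and the conservation of $\mathbf j$. They therefore remain valid when $V$ and the components of $\mathbf A$ are Hermitian matrices, as with Zeeman and spin-orbit coupling, provided that $n$ counts all spin levels.

$^{9}$ A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

$^{10}$ E. N. Gilbert, Bell Syst. Tech. J. **46**, 2209 (1967); Q. Xia, Commun. Contemp. Math. **5**, 251 (2003). A square-root cost arises by a different mechanism in type-I superconductors; see S. Conti, M. Goldman, F. Otto, and S. Serfaty, arXiv:1704.02764.

$^{11}$ The removal of cycles by concavity is standard in transport theory; see J. R. Banavar *et al.*, Phys. Rev. Lett. **84**, 4745 (2000). A similar reduction for periodic networks of least length is made by J. Alex and K. Grosse-Brauckmann, arXiv:1705.02471.

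$^{12}$ This is a calibration argument of the kind used by A. Marchese and A. Massaccesi, ESAIM Control Optim. Calc. Var. **22**, 543 (2016).

$^{13}$ Degenerate levels are not essential here. Replacing $\mathbf j$ by $t\mathbf j$, with $0<t<1$, does not raise the index. The level is nondegenerate for all but a discrete set of $t$, because the second term of (4) is compact relative to the first on functions modulo constants. Thus every $\mathbf p$ in (11) is a limit of values taken at nondegenerate levels.

$^{14}$ By the coarea formula, the gradient of a real Lipschitz function vanishes almost everywhere on the preimage of a null set. The use of slices to obtain compactness is borrowed from the theory of currents; see B. White, Ann. Math. **150**, 165 (1999), and L. Ambrosio and B. Kirchheim, Acta Math. **185**, 1 (2000).

$^{15}$ For two positive measures of equal mass on a compact metric space, the least total of mass times distance needed to move one onto the other equals the largest difference of their integrals over functions with Lipschitz constant at most 1. See C. Villani, *Topics in Optimal Transportation* (American Mathematical Society, Providence, 2003), Theorem 1.14.
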